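\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\M}{\mathcal M}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\title{On the Number of Parts in Threshold Maximizers for $3$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blekherman and Patel proved that, at a given edge density, the homomorphism density of a fixed uniform hypergraph $H$ is asymptotically maximized by threshold hypergraphs. In uniformity three the limits of threshold hypergraphs are bounded by arbitrary monotone surfaces. We show that maximizers are far more rigid. For every $3$-uniform $H$ and every density, some maximizer has only countably many codegrees, and it has finitely many parts unless it has arbitrarily small positive codegrees. We deduce that finitely many parts suffice at every density if no pair of vertices of $H$ lies in exactly one edge, and also if $H$ is linear, apart from one explicit family for which we obtain countably many parts. The number of parts cannot be bounded independently of $H$.
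\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the structure of the hypergraphs of a given edge density that receive the most homomorphisms from a fixed hypergraph $H$. We abbreviate ``$k$-uniform hypergraph'' to \emph{$k$-graph}.

\begin{definition}[Homomorphism Density]
For $k$-graphs $H$ and $G$, let $t(H,G)$ be the proportion of maps $V(H)\to V(G)$ that send every edge onto an edge. The \emph{edge density} of $G$ is $k!\,|E(G)|/|V(G)|^k$. Let $\M_H(c)$ be the upper limit of $t(H,G)$ as $|V(G)|\to\infty$, over $k$-graphs $G$ of edge density at most $c$.
\end{definition}

For graphs, $\M_H$ has been determined for stars \cite{AK,RW} and for the four-edge path \cite{Nagy}, among other cases. For hypergraphs, its order of magnitude as $c\to0$ is given by a linear program \cite{FK,DPR}. The main structural result valid at every density involves the following class.

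\begin{definition}[Threshold Hypergraph]
A vertex $x$ \emph{dominates} $y$ if replacing $y$ by $x$ in an edge that avoids $x$ always gives an edge. A $k$-graph is \emph{threshold} if, of any two vertices, one dominates the other.
\end{definition}

\begin{theorem}[Blekherman and Patel \cite{BP}]\label{thm:BP}
For every $k$-graph $H$ and $c\in[0,1]$, the value of $\M_H(c)$ is unchanged if $G$ is restricted to threshold $k$-graphs.
\end{theorem}

Blekherman and Patel asked, for graphs, whether finitely many parts suffice, and whether their number can be bounded independently of $H$. Day and Sarkar \cite{DS} conjectured that three parts suffice for graphs. Zeng \cite{Zeng} proved this asymptotically as $c\to0$, and extended the graph case of Theorem~\ref{thm:BP} to all sparse hosts. When only the number of edges is prescribed, Kuang, Sun, Wang and Zeng \cite{KSWZ} approximate the maximum number of copies of a hypergraph by blow-ups of bounded templates.

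We take up both questions for $3$-graphs at an arbitrary fixed density, and ask for exact attainment. Here Theorem~\ref{thm:BP} leaves an optimization over functions of two variables.

\begin{definition}[Threshold Kernel]
A \emph{kernel} is a symmetric measurable set $W\subseteq(0,1)^3$. Let $t(H,W)$ be the measure of the set of maps $V(H)\to(0,1)$ that send every edge into $W$. The \emph{codegree} $h(y,z)$ is the measure of $\{x:(x,y,z)\in W\}$. A kernel is \emph{threshold} if it is open and closed under decreasing coordinates. It has \emph{$N$ parts} if almost all of $(0,1)$ splits into $N$ intervals such that $1_W$ is almost everywhere constant on each product of three of them.
\end{definition}

An isolated vertex does not affect $t(H,W)$, and an isolated edge multiplies it by the volume $|W|$. We therefore assume throughout that $H$ has neither. A kernel is \emph{optimal} if $|W|\le c$ and $t(H,W)=\M_H(c)$. A $3$-graph is \emph{linear} if no two edges share two vertices. Our main result is the following.

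\begin{theorem}\label{thm:finite}
Let $H$ be a $3$-graph satisfying one of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item No pair of vertices lies in exactly one edge.
\item $H$ is linear, and it has no vertex of degree one, or it has a vertex of degree two, or it has two intersecting edges that each contain a vertex of degree one.
\end{enumerate}
Then for every $c\in[0,1]$ there is an optimal threshold kernel with finitely many parts.
\end{theorem}

Condition (i) holds for triangulations of closed surfaces. Condition (ii) holds for linear trees, loose cycles, expansions of graphs, and linear $3$-graphs of minimum degree at least two. With no hypothesis on $H$, we show that maximizers have no curved boundary, and that only vanishing codegrees can obstruct finiteness.

\begin{theorem}\label{thm:all}
For every $3$-graph $H$ and every $c\in[0,1]$ there is an optimal threshold kernel $W$ with the following properties.
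\begin{enumerate}[label=(\alph*)]
\item Outside a null set, $h$ takes only countably many values.
\item If the positive values of $h$ are bounded away from zero, then $W$ has finitely many parts.
\item If $H$ is linear, then $W$ has at most countably many parts, and they accumulate at no more than two points.
\end{enumerate}
\end{theorem}

Unless every component of $H$ is regular, the conclusions of both theorems hold for \emph{every} optimal threshold kernel. The second question of Blekherman and Patel has a negative answer for $3$-graphs.

\begin{theorem}\label{thm:many}
For every $N$ there is a linear $3$-graph $H$ satisfying (ii) such that, for all sufficiently small $c>0$, every optimal kernel has more than $N$ parts.
\end{theorem}

We do not prove finiteness for every $3$-graph, and we do not treat $k\ge4$.

The proofs are variational. First-order conditions of the kind we use are standard in density problems; see \cite{Raz,RW}. From the second variation we obtain an upper bound on the measure of homomorphisms that are sensitive to the positions of two vertices at once. We then produce such homomorphisms by folding two edges of $H$ onto the boundary of $W$. If two edges of $H$ share a pair, this is enough. For linear $H$ we also need a third-order perturbation to exclude a curved boundary.

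\section{Preliminaries}

\subsection{Notation}
We write $|S|$ or $\Leb(S)$ for Lebesgue measure, and $A(z)=\{y:(y,z)\in A\}$ for $A\subseteq(0,1)^2$. The letters $u,v,w$ denote vertices of $H$, and $x,y,z$ denote points of $(0,1)$. If some vertices of $H$ are designated as \emph{roots}, a \emph{placement} is a map from the other vertices to $(0,1)$. We write $t_{u}(x)$, $t_{uv}(x,y)$ and $t_{uvw}(x,y,z)$ for the measure of the placements that form a homomorphism to $W$ when the indicated roots are sent to the indicated points. Constants $C$ and $\theta>0$ may depend on $H$ and $W$, and may change from line to line.

\subsection{Threshold Kernels}

\begin{lemma}\label{lem:exist}
$\M_H(c)$ is the maximum of $t(H,W)$ over kernels with $|W|\le c$, and the maximum is attained by a threshold kernel.
\end{lemma}

\begin{proof}
Sampling $n$ points and deleting $o(n^3)$ edges shows that $t(H,W)\le\M_H(c)$ whenever $|W|\le c$. Conversely, take a sequence of threshold $3$-graphs from Theorem~\ref{thm:BP}, and order the vertices of each by decreasing degree. Then each vertex dominates all later ones. The associated kernels therefore differ from threshold kernels only on the boxes with a repeated vertex, which have total volume $O(1/n)$. By Helly's selection theorem a subsequence converges in $L^1$ to a threshold kernel, and $t(H,\cdot)$ is continuous in $L^1$.
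\end{proof}

From now until Section~\ref{sec:app}, $W$ is an optimal threshold kernel with $0<|W|<1$; the other cases are trivial. Thus $(x,y,z)\in W$ if and only if $x<h(y,z)$. The \emph{link} of $x$ is $L_x=\{h>x\}$, and its \emph{degree} is $d(x)=|L_x|$. For Borel $K\subseteq(0,1)$ put
\[
D_K=h^{-1}(K),\qquad \mu(K)=|D_K|,
\]
so that $\mu((x,x'])=d(x)-d(x')$. The word \emph{atom} always refers to $\mu$.

Two open down-sets that agree almost everywhere are equal. Hence $L_x$ is constant on every interval that misses $\supp\mu$. It follows that $\mu\neq0$, that $h$ takes values in $\supp\mu\cup\{0,1\}$, and that $W$ has finitely many parts if and only if $\supp\mu$ is finite.

The set $\{h(y,z)=y\}$ is null, because $h(y,z)-y$ is strictly decreasing in $y$. Being monotone in each variable, $h$ is differentiable almost everywhere \cite{CC}. Fix a Lebesgue-null set $\mathcal N$ that carries the singular part of $\mu$.

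\begin{lemma}\label{lem:measure}
Let $A\subseteq\{0<h<1\}$ be measurable, let $\Phi(y,z)=(h(y,z),z)$, and let $\rho$ be the image under $\Phi$ of Lebesgue measure on $A$.
\begin{enumerate}[label=(\alph*)]
\item If $|A\cap D_K|\le C\mu(K)^2$ for all intervals $K$, then $h$ is an atom almost everywhere on $A$.
\item If $\int|(A\cap D_K)(z)|^2\,dz\le C\mu(K)^2$ for all intervals $K$, then $\rho\ll\mu\otimes\Leb$.
\item If $\rho\ll\mu\otimes\Leb$ and $h\notin\mathcal N$ on $A$, then $\partial_yh\ne0$ almost everywhere on $A$.
\item If $\partial_yh\neq0$ on $A$ and $|A|>0$, then $|\Phi(A)|>0$, and $h(\Phi(y,z))=y$ on $A$.
\end{enumerate}
By symmetry, the same statements hold with $y$ and $z$ exchanged.
\end{lemma}

\begin{proof}
For (a), remove finitely many atoms and cut the rest of $(0,1)$ into intervals of $\mu$-measure at most $\eps$. These account for at most $C\eps$ of the measure of $A$.

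For (b), Cauchy--Schwarz gives $\rho(S)\le C(\mu\otimes\Leb)(S)^{1/2}$ for finite unions of rectangles, and hence for all Borel sets $S$.

A monotone function of one variable maps the set where its derivative vanishes to a null set. It maps any positive-measure set on which the derivative is nonzero to a set of positive measure. Applying this to each $h(\cdot,z)$ gives (c) and the first part of (d). Finally, if $\partial_yh(y,z)\ne0$, then $(h(y,z),y',z)\in W$ exactly when $y'<y$.
\end{proof}

\subsection{Regular Components}
If every component of $H$ is regular, Finner's inequality \cite{Fin} gives $t(H,W)\le|W|^{|V(H)|/3}$. Equality holds for the cube $(0,c^{1/3})^3$, which has at most two parts. So we assume until Section~\ref{sec:app} that some component of $H$ is not regular.

\begin{lemma}\label{lem:config}
$H$ has edges $uvw$ and $u'v'w$ with $v\ne v'$ and $vv'w\notin E(H)$, where possibly $u=u'$. If $H$ is linear, the five vertices can be chosen distinct, with no edge containing both $v$ and $v'$.
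\end{lemma}

\begin{proof}
Consider a component that is not regular. Suppose that any two neighbors of any vertex $w$ form an edge with $w$. Then adjacent vertices have the same closed neighborhood, so the component is complete, a contradiction. This proves the first claim.

If the component is linear and every pair of its vertices lies in an edge, it is regular. So it has two vertices $v,v'$ with a common neighbor $w$ and no common edge.
\end{proof}

\section{Results on the Number of Parts}

\subsection{Local Moves and Optimality Conditions}

\begin{lemma}\label{lem:lagrange}
There are $\lambda>0$ and $C$ such that $\Lag(U)=t(H,U)-\lambda|U|$ satisfies
\begin{equation}\label{eq:FI}
\Lag(U)-\Lag(W)\le C\,|U\triangle W|\cdot\big||U|-|W|\big|
\end{equation}
for every kernel $U$ with $|U\triangle W|$ sufficiently small.
\end{lemma}

\begin{proof}
Since $d$ is not constant, there is a bounded $g$ with $\int g=0$ and $\int gd\neq0$. Let a subscript $\tau$ indicate that vertices are weighted by $1+\tau g$. Then $|U|_\tau$ and $t_\tau(H,U)$ are polynomials in $\tau$, and their coefficients are Lipschitz functions of $U$. The derivative of $|W|_\tau$ at $0$ is nonzero. Choose $\lambda$ so that the derivative of $\Lag_\tau(W)$ at $0$ vanishes.

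For $U$ near $W$ there is $\tau=O(||U|-|W||)$ with $|U|_\tau=|W|$. A weighted kernel becomes a kernel after reparametrization, so optimality gives
\[
\Lag(W)\ge\Lag_\tau(U)=\Lag(U)+O(|\tau|\,|U\triangle W|+\tau^2).
\]
This proves \eqref{eq:FI}.

For some vertex $u$ we have $t(H-u,W)>t(H,W)$. Otherwise the indicator of the set of homomorphisms would depend on none of its coordinates, whereas $0<t(H,W)<1$. Choose a non-atom $x$ with $t_u(x)<t(H-u,W)$, and add to $W$ all triples that meet an interval of length $\eta$ around $x$. This raises $t$ by at least $\theta\eta$ and the volume by at most $3\eta$. So \eqref{eq:FI} forces $\lambda>0$.
\end{proof}

For an ordered edge $(u,v,w)$, consider the measure of the placements that send all \emph{other} edges into $W$ when $u,v,w$ go to $x,y,z$. Let $F(x,y,z)$ be one sixth of the sum of these measures over all ordered edges. This function is symmetric and non-increasing. Put
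\[
\Lambda_1=\sum_ut_u-3\lambda d,\qquad\Lambda_2=\sum_{u,v}t_{uv}-6\lambda h,\qquad\Lambda_3=\sum_{u,v,w}t_{uvw}-6\lambda1_W,
\]
where the sums run over ordered tuples of distinct vertices. Define $\Lambda(x,y;n)$ in the same way as $\Lambda_2(x,y)$, with two changes. An edge containing both roots is accepted when its third vertex is placed in $(0,n)$, and $6\lambda h$ is replaced by $6\lambda n$. Thus $\Lambda_2(x,y)=\Lambda(x,y;h(x,y))$.

Call a tuple of points \emph{generic} if none is an atom and $h$ is continuous at every pair of them, including the diagonal pairs. Almost every tuple is generic, and $\Lambda_2$ is continuous at generic pairs. Intervals are called generic if their endpoints are.

\begin{lemma}\label{lem:first}
\begin{enumerate}[label=(\alph*)]
\item $F\ge\lambda$ on $W$, and $F\le\lambda$ outside the closure of $W$.
\item For generic $(x,y)$ and all $n\in[0,1]$, we have $\Lambda(x,y;n)\le\Lambda_2(x,y)$.
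\item Let $x$ be a non-atom, let $D\subseteq L_x$ be symmetric, and let $w\in V(H)$. Then $3\int_D(F(x,\cdot,\cdot)-\lambda)$ is at least the measure of the homomorphisms rooted at $w\mapsto x$ that send two edges at $w$ into $\{x\}\times D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we alter $W$ symmetrically on a small set, so the right side of \eqref{eq:FI} is negligible.

For (a), add or remove a small box. This proves the claim almost everywhere, and monotonicity gives the rest.

For (b), take disjoint intervals $I,J$ of length $\eta$ near $x,y$, and replace $W$ on $I\times J\times(0,1)$ by $I\times J\times(0,n)$. This changes $\Lag$ by $\eta^2(\Lambda(x,y;n)-\Lambda_2(x,y))+o(\eta^2)$.

For (c), remove $(x-\eta,x)\times D$. Inequality \eqref{eq:FI} shows that the measure of the homomorphisms rooted at $x$ that use \emph{at least one} edge of $\{x\}\times D$ at the root, summed over roots, is at least $3\lambda|D|$. The quantity $3\int_DF(x,\cdot,\cdot)$ counts the same homomorphisms with multiplicity equal to the number of such edges.
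\end{proof}

Our second kind of move changes the vertex weights. Call a signed measure $\nu$ \emph{admissible} if it has bounded density, compact support in $(0,1)$, and total mass zero. Put
\[
N_\nu(x)=\nu((0,x)),\qquad m(\nu)=\int N_\nu\,d\mu=\int d(x)\,\nu(dx),\qquad V(\nu)=\int|N_\nu|\,d\mu.
\]
If $\Leb+\nu\ge0$, let $W_\nu$ be $W$ reparametrized by the quantile function of $\Leb+\nu$. Since links are nested, $|W_\nu\triangle W|\le3V(\nu)$. Regarding $\Lambda_j$ as a $j$-linear form on measures, we have
\begin{align}
|W_\nu|-|W|&=3m(\nu)+3\textstyle\int h\,d\nu^{2}+\nu^{3}(W),\label{eq:vol}\\
\Lag(W_\nu)-\Lag(W)&=\Lambda_1(\nu)+\tfrac12\Lambda_2(\nu,\nu)+\tfrac16\Lambda_3(\nu,\nu,\nu)+O(\|\nu\|^4),\label{eq:exp}
\end{align}
where $\|\nu\|$ is the total variation. Applying \eqref{eq:FI} to $W_{\pm\eta\nu}$ and letting $\eta\to0$ gives
\begin{equation}\label{eq:second}
\Lambda_1(\nu)=0,\qquad\Lambda_2(\nu,\nu)\le CV(\nu)\,|m(\nu)|.
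\end{equation}

For $K=(x,x')$ and $J=(y,y')$, let
\[
Q(K,J)=\Lambda_2(x,y)-\Lambda_2(x,y')-\Lambda_2(x',y)+\Lambda_2(x',y').
\]

\begin{definition}[Pivotal Placement]
Assign roots $u,v$ to the intervals $K=(x,x')$ and $J=(y,y')$. A placement is \emph{pivotal} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item With $u\mapsto x$ and $v\mapsto y$, each edge not containing both roots goes into $W$. Each edge containing both roots has its third vertex placed at a point less than $\max\{h(x,y'),h(x',y)\}$.
\item Neither $(u,v)\mapsto(x',y)$ nor $(u,v)\mapsto(x,y')$ gives a homomorphism.
\end{enumerate}
\end{definition}

The first inequality below is an instance of Topkis's observation that maximization preserves supermodularity \cite{Top}.

\begin{lemma}\label{lem:pivot}
If $K,J$ are jointly generic, then for any two roots the set of pivotal placements has measure at most $Q(K,J)$. Moreover, $0\le Q(K,J)\le C\mu(K)\mu(J)$.
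\end{lemma}

\begin{proof}
Let $n_1=h(x,y')$ and $n_2=h(x',y)$, and let $n^+,n^-$ be their maximum and minimum. By Lemma~\ref{lem:first}(b),
\[
Q(K,J)\ge\Lambda(x,y;n^+)+\Lambda(x',y';n^-)-\Lambda(x,y';n_1)-\Lambda(x',y;n_2).
\]
The terms involving $\lambda$ cancel. For fixed roots and a fixed placement, the integrand of $\Lambda(x,y;n)$ is a product $\alpha(x)\beta(y)\gamma(n)$ of indicators, with $\alpha,\beta$ non-increasing and $\gamma$ non-decreasing. If one of the two subtracted products equals $1$, then so does the first product. If both do, then so does the second. Hence every placement contributes a nonnegative amount, and a pivotal one contributes $1$.

For the upper bound, let $\nu_K$ be the uniform probability measure on a small neighborhood of $x$ minus that on a small neighborhood of $x'$. Define $\nu_J$ similarly. Apply \eqref{eq:second} to $\nu_K/(\mu(K)+\eps)+\nu_J/(\mu(J)+\eps)$ and shrink the neighborhoods. In the limit $V\le2$. Since $Q(K,K)$ and $Q(J,J)$ are nonnegative, we get $Q(K,J)\le C(\mu(K)+\eps)(\mu(J)+\eps)$.
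\end{proof}

Thus the distributional derivative $\partial_x\partial_y\Lambda_2$ is a measure between $0$ and $C\mu\otimes\mu$. Integrating by parts gives
\begin{equation}\label{eq:bilinear}
|\Lambda_2(\nu,\nu')|\le CV(\nu)V(\nu')
\end{equation}
for admissible $\nu,\nu'$. At typical points this can be improved.

\begin{lemma}\label{lem:hilbert}
For almost every $x$, the function $d$ is differentiable at $x$ and the following holds. If $\nu_\ell$ are admissible measures with uniformly bounded densities and zero first moment, supported within $O(\ell)$ of $x$, then $m(\nu_\ell)=o(\ell^2)$ and $\Lambda_2(\nu_\ell,\nu_\ell)=o(\ell^4)$ as $\ell\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:second}, $-\Lambda_2$ is positive semidefinite on the kernel of $m$. Let $\mathcal H$ be the resulting Hilbert space. Fix an admissible $\nu_0$ with $m(\nu_0)=1$, and let $T\nu\in\mathcal H$ be the class of $\nu-m(\nu)\nu_0$. By \eqref{eq:bilinear}, the map $N_\nu\mapsto T\nu$ extends to a bounded operator $L^1(\mu)\to\mathcal H$.

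Let $\gamma(x)$ be the image of $1_{(x,1)}$, so that $T\nu=\int\gamma\,d\nu$. The curve $\gamma$ has bounded variation, so it is differentiable almost everywhere, by the Radon--Nikod\'ym property of Hilbert space \cite{DU}. Where both $\gamma$ and $d$ are differentiable, we have $\|T\nu_\ell\|=o(\ell^2)$, $m(\nu_\ell)=o(\ell^2)$ and $V(\nu_\ell)=O(\ell^2)$. The claim follows from \eqref{eq:bilinear} and the identity
\[
\Lambda_2(\nu,\nu)=-\|T\nu\|^2+2m(\nu)\Lambda_2(\nu,\nu_0)-m(\nu)^2\Lambda_2(\nu_0,\nu_0).\qedhere
\]
\end{proof}

We now fold two edges of $H$ onto the boundary of $W$. For $s>0$ let $B_s=\{(y,z):y,z,h(y,z)>s\}$.

\begin{lemma}\label{lem:fold}
For each $s>0$ there is $C_s$ such that the following hold for all intervals $K\subseteq(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is not linear and $A=B_s\cap\{h<y,\ h<z\}$, then $|A\cap D_K|\le C_s\mu(K)^2$.
\item If $A=B_s\cap\{y<h<z\}$, then $\int|(A\cap D_K)(z)|^2dz\le C_s\mu(K)^2$.
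\item If $H$ is linear, the bound in (b) holds for $A=\{z>s,\ \max(y,z,h)\le h(s,s)\}$. This set contains $B_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K=(x,x')$ is generic, that $y\notin K$, and in (a) and (b) that $z\notin K$ and $x\ge s$. The general case follows by approximating $K$, cutting it into short generic intervals, and using the triangle inequality, since $\{h=y\}$ and $\{h=z\}$ are null.

We apply Lemma~\ref{lem:pivot} with $J=K$. All vertices not mentioned below are placed in $(0,s)$, which costs a constant factor. In each case (P2) holds because each root lies in an edge whose other two vertices are placed in $D_K$. So only (P1) needs checking.

(a) Take edges $uvw$ and $u'vw$, with roots $u,u'$. Place $(v,w)$ at $(y,z)\in A\cap D_K$, so that $x'<y,z$. An edge has at most one vertex at each of $y,z$, and its other vertices are at points at most $x$. So it lies in $W$, as $(x,y,z)$ does. Also $(x,x',y)$ and $(x,x',z)$ lie in $W$, which handles the edges containing both roots.

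(b) Take the edges of Lemma~\ref{lem:config}, with roots $v,v'$. Place $w$ at $z$, and place $u,u'$ at points $y,y'\in(A\cap D_K)(z)$. Let $y^*=\max(y,y')<x$. No edge contains all of $v,v',w$, so every edge lies in $W$, as $(y^*,x,z)$ does. Since $x'<z$, we also have $y^*<h(x,x')$. If $u=u'$ we obtain the stronger bound without the square.

(c) Take the five vertices of Lemma~\ref{lem:config}. Any further edge meets them in at most one vertex, or in exactly one of the pairs $uu'$, $uv'$, $u'v$. Place $w$ at $z$, and let $y,y'\in(A\cap D_K)(z)$. If $y,y'<x$, use the roots $v,v'$ and place $u,u'$ at $y,y'$. If $y,y'>x'$, use the roots $u,u'$ and place $v,v'$ at $y,y'$.

In both cases an edge through one of the three pairs satisfies (P1), by comparison with $(x,y,z)$ or $(x,y',z)$, because its third vertex is less than $s<z$. The remaining edges lie in $W$ because all points involved are, almost surely, less than $h(s,s)$. Finally, $A\supseteq B_s$ by monotonicity.
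\end{proof}

\subsection{Hypergraphs That Are Not Linear}

\begin{proposition}\label{prop:nonlinear-finite}
If $H$ is not linear and the positive values of $h$ are at least $\delta>0$, then $\supp\mu$ is finite.
\end{proposition}

\begin{proof}
Suppose not, and let $x_0\in[\delta,1]$ be the least accumulation point of $\supp\mu$. If $\supp\mu$ accumulates at $x_0$ from the left, put $K_\eta=(x_0-\eta,x_0)$. Otherwise put $K_\eta=(x_0,x_0+\eta)$. Then $0<\mu(K_\eta)\to0$, and for each $\eta$ the points to the left of $K_\eta$ have only finitely many links.

By monotonicity, the values of $h$ on $K_\eta\times K_\eta$ converge to a limit $x^*$ as $\eta\to0$. They are at least $x^*$ in the first case and at most $x^*$ in the second. For small $\eta$, one of the following therefore holds:
\begin{equation}\label{eq:dichotomy}
h\ge\sup K_\eta\text{ on }K_\eta\times K_\eta,\qquad\text{or}\qquad h\text{ is constant on }K_\eta\times K_\eta.
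\end{equation}
Indeed, if the first alternative fails for arbitrarily small $\eta$, these values eventually lie in a finite subset of $\supp\mu\cup\{0\}$.

Fix a small $\eta_1$, let $\eta<\eta_1$ tend to $0$, and consider $(y,z)\in D_{K_\eta}$ with $y<z$. Write $x=h(y,z)$.

\emph{Case I: $x<y$.} By Lemma~\ref{lem:fold}(a), these pairs have measure $O(\mu(K_\eta)^2)$.

\emph{Case II: $y<x<z$.} Here $z$ lies between two values of $h(y,\cdot)$ on $K_\eta$. If $y$ is to the left of $K_{\eta_1}$, this confines $z$ to finitely many intervals whose lengths tend to $0$. If $y\in K_{\eta_1}$, it confines $z$ to an interval around $x^*$ that is short when $\eta_1$ is small. So $z$ lies in a set of measure $o(1)$.

We apply Lemma~\ref{lem:fold}(b) with $s=\delta/2$. All points of $(0,\delta)$ have the same link, so requiring $y>s$ loses at most a factor of two. By Cauchy--Schwarz, these pairs have measure $o(\mu(K_\eta))$.

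\emph{Case III: $z<x$.} If $z$ is to the left of $K_{\eta_1}$, then $h(y,z)$ takes one of finitely many values, and none of them lies in $K_\eta$ for small $\eta$. If $z\in K_{\eta_1}$, then $h(z,x)\le y<h(z,x')$ for every $x'<x$ in $K_\eta$. Since $y<z$, this contradicts both alternatives of \eqref{eq:dichotomy} for $\eta_1$. So this case does not occur.

Together the three cases give $\mu(K_\eta)=o(\mu(K_\eta))$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonlinear-atomic}
If $H$ is not linear, then $\mu$ is purely atomic.
\end{proposition}

\begin{proof}
Let $P$ be the set of pairs $y<z$ for which $h(y,z)\in(0,1)$ is not an atom. We must show that $|P|=0$. By Lemmas~\ref{lem:fold}(a) and~\ref{lem:measure}(a),
\begin{equation}\label{eq:notfirst}
y<h(y,z)\quad\text{for almost every }(y,z)\in P.
\end{equation}

\emph{Step 1: for almost every $(y,z)\in P$, the function $h(\cdot,z)$ is not constant near $y$.}
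Otherwise there are $0<p<q$ and a set $Z\subseteq(q,1)$ of positive measure with the following property. For $z\in Z$, the function $h(\cdot,z)$ is constant on $[p,q]$, and its value $g(z)=h(q,z)>q$ is a non-atom. Lemmas~\ref{lem:fold}(b) and~\ref{lem:measure}(a), applied to $[p,q]\times Z$, show that $g(z)>z$ for almost every $z\in Z$.

Take a density point $z_0\in Z$ at which $g(z_0)>z_0$, $g$ is continuous, and $d$ is differentiable. Let $J=(z_1,z_2)\ni z_0$ be short, with $z_1,z_2\in Z$, and let $K=(x_1,x_2)$ satisfy $g(z_2)<x_1<x_2<g(z_1)$. Choose them generically. Note that $z_2<x_1$.

Take the edges of Lemma~\ref{lem:config}, and assign the root $v$ to $J$ and the root $w$ to $K$. Place $u,u'$ in $(p,q)$, place $v'$ at a point $z'\in Z$ with $g(z')\in K$, and place the rest in $(0,p)$. No edge contains all of $v,v',w$, and both $(q,z_1,x_2)$ and $(q,z',x_1)$ lie in $W$. Since $z'<x_2$, this gives (P1). The edges $uvw$ and $u'v'w$ give (P2).

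Now apply Lemma~\ref{lem:pivot} and let $K$ increase to $(g(z_2),g(z_1))$. The level sets of $g$ in $Z$ are null, so
\[
|Z\cap J|\le C\mu(J)\,\mu\big((g(z_2),g(z_1))\big).
\]
As $J$ shrinks to $z_0$, the left side is $(1-o(1))|J|$ and the right side is $o(|J|)$. This is a contradiction.

\emph{Step 2: the image $\rho$ of Lebesgue measure on $P$ under $(y,z)\mapsto(y,h(y,z))$ satisfies $\rho\ll\mu\otimes\mu$.}
Let $J=(y_1,y_2)\subseteq(s,1)$ and $K=(x_1,x_2)$ be generic. Consider the pairs $(y,z)\in P\cap D_K$ that satisfy \eqref{eq:notfirst} and
\[
h(y_1,z)>x_2,\qquad h(y_2,z)<x_1.
\]
Take edges $uvw$ and $u'vw$, and assign the root $u$ to $J$ and the root $w$ to $K$. Place $u'$ at $y$, $v$ at $z$, and the rest in $(0,s)$. We have $y<z<h(y_1,x_2)$, which handles the edges containing both roots. The other edges lie in $W$ by comparison with $(y,z,x_1)$ or $(y_1,z,x_2)$. The edges $uvw$ and $u'vw$ give (P2). So these pairs have measure at most $C_s\mu(J)\mu(K)$.

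Now cut $K$ into finer and finer intervals. By Step 1, almost every $(y,z)\in P\cap D_K$ with $y\in J$ eventually satisfies the displayed conditions for its own subinterval. Hence $\rho(J\times K)\le C_s\mu(J)\mu(K)$, as claimed.

The first marginal of $\rho$ is absolutely continuous. It follows that $\rho\ll\Leb\otimes\mu$, and that $\rho=0$ if $\mu$ is singular.

\emph{Step 3: $\mu$ is singular.}
Otherwise $A=P\cap\{h\notin\mathcal N\}$ has positive measure. By Step 2 and Lemma~\ref{lem:measure}(c), $\partial_zh\ne0$ almost everywhere on $A$. By Lemma~\ref{lem:measure}(d) we may exchange the roles of $z$ and $h(y,z)$, after discarding pairs with $z\in\mathcal N$. So we may assume that $y<h<z$ on a subset of $A$ of positive measure.

On this subset $\partial_yh\neq0$ almost everywhere, by Lemmas~\ref{lem:fold}(b) and~\ref{lem:measure}(b),(c). Exchanging $y$ and $h(y,z)$ now gives a set of pairs, of positive measure, whose codegree is a non-atom smaller than both coordinates. This contradicts \eqref{eq:notfirst}.
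\end{proof}

\subsection{Linear Hypergraphs}
In this subsection $H$ is linear. An edge other than $uvw$ contains at most one of $u,v,w$. So $F(x,y,z)$ is a sum of averages of products $\alpha(x)\beta(y)\gamma(z)$ of non-increasing indicators, and
\begin{equation}\label{eq:lip}
0\le F(x,y,z)-F(x,y',z)\le C\mu([y,y'])\qquad(y<y').
\end{equation}
The mixed differences of $F$ in $x$ and $y$ are nonnegative. The same holds for $G=(F-\lambda)_+$, since $G$ is a convex non-decreasing function of the monotone function $F$. By Lemma~\ref{lem:first}(a), at generic pairs
\begin{equation}\label{eq:linear}
\Lambda_2(x,y)=\sum_{u,v\text{ in no common edge}}t_{uv}(x,y)+6\int_0^1G(x,y,z)\,dz,
\end{equation}
and each term of the sum has nonnegative mixed differences.

\begin{lemma}\label{lem:jump}
Let $B=(y_1,y_2)\times(z_1,z_2)$, with $y_1,z_1>0$ and $h(y_2,z_2)>0$. There is $\theta>0$ such that, for all $(y,z)\in B$ and $x<x'$,
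\[
F(x,y,z)-F(x',y,z)\ge\theta\,|B\cap(L_x\setminus L_{x'})|.
\]
\end{lemma}

\begin{proof}
By symmetry assume $y_2\le z_2$. Take the five vertices of Lemma~\ref{lem:config}, and consider the term of $F$ in which $(w,u,v)$ goes to $(x,y,z)$. Place $(u',v')$ in $B\cap(L_x\setminus L_{x'})$, and place the rest at points less than $\min\{y_1,z_1,h(y_2,z_2)\}$. As no edge contains both $v$ and $v'$, every edge other than $uvw$ goes into $W$. When $x$ is replaced by $x'$, the edge $u'v'w$ does not.
\end{proof}

The next proposition is the only place where we use the third variation.

\begin{proposition}\label{prop:singular}
The measure $\mu$ is singular.
\end{proposition}

\begin{proof}
Suppose not. Let $S$ be the set on which $0<h<1$, $h$ is differentiable, and both partial derivatives are negative. By Lemmas~\ref{lem:fold}(c) and~\ref{lem:measure}(b),(c), we have $|S|>0$. For $r>0$ put
\begin{align*}
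R_r(x,y)&=\int|D_{(x-r,x+r)}(z)|\,|D_{(y-r,y+r)}(z)|\,dz,\\
R'_r(x)&=|\{(y,z):|y-x|<r,\ |h(y,z)-x|<r\}|.
\end{align*}
By Fubini's theorem $\iint R_r\le4r^2$, and $\int R'_r\le2r\,|\{|h(y,z)-y|<2r\}|\le8r^2$. Summing $R_r/r$ and $R'_r/r$ over dyadic $r$ shows that both functions are $o(r)$ almost everywhere.

Choose $(x_1,x_2)\in S$ and put $x_3=h(x_1,x_2)$. By Lemma~\ref{lem:measure}(d), $h(x_i,x_j)=x_k$ whenever $\{i,j,k\}=\{1,2,3\}$, and we can keep each pair $(x_i,x_j)$ outside any prescribed null set. So we may assume the following.
\begin{itemize}
\item The $x_i$ are distinct and generic, and they satisfy Lemma~\ref{lem:hilbert}.
\item For $i\ne j$, $h$ is differentiable at $(x_i,x_j)$, and $R_r(x_i,x_j)$ and $R'_r(x_i)$ are $o(r)$.
\item $x_2$ is a density point of $\{y:(x_1,y)\in S\}$.
\end{itemize}
Near $(x_1,x_2,x_3)$, the set $W$ agrees to first order with a half-space $\sum n_i(p_i-x_i)<0$, where all $n_i>0$.

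The set $\{h>0\}$ is open, so Lemma~\ref{lem:jump} applies to a small box $B$ around $(x_2,x_3)$. Fatou's lemma, applied to $(h(x_1-\ell,y)-h(x_1,y))/\ell$ for $y$ near $x_2$, gives $|B\cap(L_{x_1-\ell}\setminus L_{x_1})|\ge\theta\ell$ for small $\ell$. Hence
\begin{equation}\label{eq:gain}
F(x_1-\ell,y,z)\ge F(x_1,y,z)+\theta\ell\ge\lambda+\theta\ell\qquad\text{for }(y,z)\in B\cap L_{x_1}.
\end{equation}

Let $\nu_i$ have density $1$, $-2$, $1$, respectively, on the three intervals
\[
x_i+\frac{\ell}{n_i}\Big[\xi,\xi+\frac12\Big],\qquad\xi=-1,3,7.
\]
Its mass and first moment vanish. Of the $27$ boxes supporting $\nu_1\otimes\nu_2\otimes\nu_3$, the box with every $\xi=-1$ lies in $W$ for small $\ell$, and the other $26$ are disjoint from $W$. The function $\Lambda_3$ equals $6(F-\lambda)1_W$ plus the sum of $t_{uvw}$ over the triples that are not edges. By \eqref{eq:gain}, the first summand contributes at least $\theta\ell^4$ to $\Lambda_3(\nu_1,\nu_2,\nu_3)$.

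\emph{Claim: each non-edge $uvw$ contributes $o(\ell^4)$.}
Let each root range over an interval of length $O(\ell)$ containing the support of its measure. Given a placement, call an edge \emph{uncertain} if its membership in $W$ depends on the positions of the roots in these intervals. Each $\nu_i$ has mass zero, so a placement contributes only if every root lies in an uncertain edge. This requires two uncertain edges. Since $\|\nu_i\|=O(\ell)$, it suffices to show that any two edges are both uncertain with probability $o(\ell)$.

An edge with one root, near $x_i$, is uncertain only if the codegree of its other two vertices is within $O(\ell)$ of $x_i$. An edge with two roots, near $x_i$ and $x_j$, is uncertain only if its third vertex is within $O(\ell)$ of $x_k$. Each event has probability $O(\ell)$. If the two edges share no non-root vertex, the events are independent. If they share a non-root vertex, then by linearity they share no root. The probability is then at most $R_{O(\ell)}(x_i,x_j)$ or $R'_{O(\ell)}(x_k)$. This proves the claim.

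Fix a small $\eta>0$ and let $\nu=\eta(\sigma_1\nu_1+\sigma_2\nu_2+\sigma_3\nu_3)$, with signs satisfying $\sigma_1\sigma_2\sigma_3=1$. We have $V(\nu)=O(\ell^2)$. By \eqref{eq:vol}, Lemma~\ref{lem:hilbert}, and the continuity of $h$ at all pairs $(x_i,x_j)$, we have $|W_\nu|-|W|=o(\ell^2)$. So \eqref{eq:FI} gives $\Lag(W_\nu)-\Lag(W)\le o(\ell^4)$.

On the other hand, the average of \eqref{eq:exp} over the four choices of signs is
\[
\frac{\eta^2}{2}\sum_i\Lambda_2(\nu_i,\nu_i)+\eta^3\Lambda_3(\nu_1,\nu_2,\nu_3)+O(\eta^4\ell^4)\ \ge\ (\theta\eta^3-C\eta^4)\ell^4-o(\ell^4),
\]
by Lemma~\ref{lem:hilbert}. For small $\eta$ this is a contradiction.
\end{proof}

Let $z^*=\sup\{z:d(z)>0\}$. We say that $W$ has \emph{vanishing degrees} if $d(z)\to0$ as $z\uparrow z^*$. Put $\sigma(z)=\sup_xh(x,z)$, so that $L_z\subseteq(0,\sigma(z))^2$. We will use the fact that $d(z)>2s$ implies $z<h(s,s)$.

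\begin{lemma}\label{lem:light}
If $W$ has vanishing degrees, then $H$ has a vertex of degree one, and $\sigma(z)\to0$ as $z\uparrow z^*$.
\end{lemma}

\begin{proof}
Let $f(x,y)$ be the part of $F(x,y,z)$ coming from the ordered edges whose third vertex has degree one. It does not depend on $z$, and $0\le F(x,y,z)-f(x,y)\le Cd(z)$. For fixed $x,y$, the triple $(x,y,z)$ is outside the closure of $W$ when $z$ is near $z^*$. Hence $f\le\lambda$ everywhere. For each $z<z^*$ we have $(x,y,z)\in W$ for small $x,y$. Hence $f(0+,0+)=\lambda>0$, so $H$ has a vertex $w$ of degree one.

Suppose that $y_0=\lim_{z\uparrow z^*}\sigma(z)>0$. The same argument gives $f(0+,y)=\lambda$ for all $y<y_0$. For such $y$, the codegree $h(y,z)$ is positive and tends to $0$ as $z\uparrow z^*$. So $\supp\mu$ accumulates at $0$, and there are $0<y_1<y_2<y_0$ with $|L_{y_1}\setminus L_{y_2}|>0$. Choose $s<y_1$ such that $L_{y_1}\setminus L_{y_2}$ meets $(s,1)^2$ in positive measure.

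The edge $uvw$ at $w$ is not isolated, so we may assume that $v$ lies in a second edge. Place the other two vertices of that edge in $(L_{y_1}\setminus L_{y_2})\cap(s,1)^2$, and place the remaining vertices other than $u,v,w$ in $(0,s)$. By linearity, this shows that $f(x,y_1)-f(x,y_2)\ge\theta$ for all $x<s$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:discrete}
The set $\supp\mu$ can accumulate only at $0$ and $z^*$. It can accumulate at $z^*$ only if $W$ has vanishing degrees.
\end{proposition}

\begin{proof}
Suppose that $x_0$ is an accumulation point violating the statement. Choose generic intervals $K_n=(x_n,x_n')\subseteq(0,z^*)$ converging to $x_0$, with $0<\eps_n=\mu(K_n)\to0$.

There is $s>0$ such that, for large $n$, the interval $K_n$ and both coordinates of every pair in $D_{K_n}$ lie to the left of $h(s,s)$. If degrees do not vanish, this holds because $h(s,s)\ge z^*$ for small $s$. Otherwise $x_0<z^*$, and the coordinates stay away from $z^*$ by Lemma~\ref{lem:light}. In particular, the larger coordinate of each pair in $D_{K_n}$ exceeds $s$. By Lemma~\ref{lem:fold}(c), for every $0<s'\le s$,
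\begin{equation}\label{eq:spread}
\int_{s'}^1|D_{K_n}(z)|^2\,dz\le C_{s'}\eps_n^2.
\end{equation}
Let $\pi_n$ be $\eps_n^{-1}$ times Lebesgue measure on $D_{K_n}\cap\{y<z\}$. Passing to a subsequence, we may assume that $\pi_n$ converges weakly to a measure $\pi$ of mass $1/2$ on $[0,1]^2$.

\emph{Case I: $\pi(\{y=0\})>0$.}
By \eqref{eq:spread} there are $\alpha,R>0$ such that, for every $a\in(0,s)$ and all large $n$, the set
\[
D'=\{(y,z)\in D_{K_n}:y<a/2,\ z>s,\ |D_{K_n}(z)|\le R\eps_n\}
\]
has measure at least $\alpha\eps_n$. Take the five vertices of Lemma~\ref{lem:config}. Send $w$ to $x_n$, place $(u,v)$ and $(u',v')$ in $D'$, and place the rest in $(0,s)$. Every further edge has two vertices in $(0,s)$, so this is a homomorphism. Lemma~\ref{lem:first}(c), applied to the symmetrization of $D'$, gives
\[
\int_{D'}(F(x_n,y,z)-\lambda)\ge\theta\alpha^2\eps_n^2,
\]
with $\theta$ independent of $a$.

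For $(y,z)\in D'$ and large $n$ we have $h(x_n,z)<a$. So for almost every $(y,z)\in D'$, the mixed difference of $G(\cdot,\cdot,z)$ over $K_n\times(y,a)$ equals $F(x_n,y,z)-\lambda$. The mixed difference over $K_n\times(y_1,a)$ is at least as large when $y_1<y$. Choose $a$ and $y_1$ generically and let $y_1\to0$. The sections of $D'$ have length at most $R\eps_n$, so \eqref{eq:linear} and Lemma~\ref{lem:pivot} give
\[
\int_{D'}(F(x_n,y,z)-\lambda)\le R\eps_n\sup_{y_1}Q(K_n,(y_1,a))\le CR\eps_n^2\,\mu((0,a)).
\]
Since $\mu((0,a))\to0$ as $a\to0$, the two estimates are incompatible.

\emph{Case II: $\pi(\{y=0\})=0$.}
By \eqref{eq:spread} and symmetry, both marginals of $\pi$ are absolutely continuous.

We first show that $h>0$ at $\pi$-almost every point. If $h(\cdot,z)$ jumps at $y$, then $h(p,z)=h(q,z)=y$ for some rationals $0<p<q$. By Lemmas~\ref{lem:fold}(c) and~\ref{lem:measure}(a), applied to sets of the form $[p,q]\times Z$, for almost every $z$ all such jumps are at atoms. So $h(\cdot,z)$ is continuous at $y$ for $\pi$-almost every $(y,z)$.

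If $(y,z)\in\supp\pi$, then $h(y',z')\ge x_0$ whenever $y'<y$ and $z'<z$. For $z$ outside a countable set, this gives $h(y',z)\ge x_0$ for all $y'<y$. Hence $h\ge x_0$ at $\pi$-almost every point.

We can therefore choose a box $B$ as in Lemma~\ref{lem:jump}, and an open box $B'$ with closure in $B$, such that $\pi(B')>0$. For large $n$, that lemma gives
\[
F(x_n,\cdot,\cdot)-F(x_n',\cdot,\cdot)\ge\theta\eps_n\quad\text{on }B.
\]
By \eqref{eq:spread} there are $\alpha,R>0$ such that the pairs $(y,z)\in B'\cap D_{K_n}$ with $|D_{K_n}(z)|\le R\eps_n$ have $\pi_n$-measure at least $\alpha$. Put $r=2R\eps_n$. For almost every such pair, $(x_n',y-r,z)$ lies in $W$, and $(x_n,y+r,z)$ lies outside its closure. By Lemma~\ref{lem:first}(a) and \eqref{eq:lip},
\begin{align*}
\theta\eps_n&\le F(x_n,y-r,z)-F(x_n',y-r,z)\\
&\le F(x_n,y-r,z)-F(x_n,y+r,z)\le C\mu([y-r,y+r]).
\end{align*}
As $\mu$ is singular, the set of $y$ satisfying this inequality has Lebesgue measure tending to $0$. But the first marginals of $\pi_n$ restricted to $B'$ are bounded in $L^2$, by \eqref{eq:spread}. They cannot give mass $\alpha$ to such sets.
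\end{proof}

\begin{proposition}\label{prop:linear-finite}
If $W$ does not have vanishing degrees, then $\supp\mu$ is finite. If $H$ satisfies condition (ii) of Theorem~\ref{thm:finite}, then $W$ does not have vanishing degrees.
\end{proposition}

\begin{proof}
Let $b=z^*$ if degrees do not vanish, and let $b<z^*$ be arbitrary otherwise. We claim that the positive values of $h$ on $(0,b)^2$ are bounded away from zero. Choose $s$ with $h(s,s)\ge b$. If one coordinate is at most $s$, then $h\ge s$. By Proposition~\ref{prop:discrete}, $h$ takes finitely many values on $(s,b)^2$. This proves the claim. If degrees do not vanish, it shows that $\supp\mu$ does not accumulate at $0$, so $\supp\mu$ is finite.

Now suppose that degrees vanish. Then $H$ has a vertex of degree one and $\sigma(z)\to0$, by Lemma~\ref{lem:light}. So $\supp\mu$ accumulates at both $0$ and $z^*$. Fix $s$ with $(s,s,s)\in W$. In the two arguments below, all vertices not mentioned are placed in $(0,s)$.

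Suppose that $uvw$ and $uv'w'$ are distinct edges, with $w,w'$ of degree one. Let $K=(z,z')$ be generic and close to $z^*$, with $\mu(K)>0$ and $\sigma(z)<s$. Assign both roots $w,w'$ to $K$, place $u$ at $x$, and place $v,v'$ in $D_K(x)$. These placements are pivotal. Since $D_K\subseteq(0,\sigma(z))^2$, Cauchy--Schwarz and Lemma~\ref{lem:pivot} give
\[
\mu(K)^2/\sigma(z)\le\int|D_K(x)|^2dx\le C\mu(K)^2.
\]
This fails for $z$ close to $z^*$.

Suppose instead that $w$ has degree two, with edges $uvw$ and $u'v'w$. Take $b<z^*$ with $\sigma(b)<s$. Let $K$ be generic with $\mu(K)>0$, and so close to $0$ that every pair in $D_K$ has a coordinate in $[b,z^*)$; this is possible by the claim. Assign both roots $u,u'$ to $K$, place $w$ at $z\in[b,z^*)$, and place $v,v'$ in $D_K(z)\subseteq(0,s)$. These placements are pivotal, so
\[
\frac{\mu(K)^2}{4(z^*-b)}\le\int_b^{z^*}|D_K(z)|^2dz\le C\mu(K)^2.
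\]
This fails for $b$ close to $z^*$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $W$ from Lemma~\ref{lem:exist}. If $H$ is not linear, (a) and (b) are Propositions~\ref{prop:nonlinear-atomic} and~\ref{prop:nonlinear-finite}. If $H$ is linear, (a) and (c) follow from Proposition~\ref{prop:discrete}. Vanishing degrees force arbitrarily small positive codegrees, by Lemma~\ref{lem:light}. So (b) follows from Proposition~\ref{prop:linear-finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Under (ii), apply Proposition~\ref{prop:linear-finite}. Under (i), for every ordered edge $(u,v,w)$ the pair $vw$ lies in a second edge. In the definition of $F(x,y,z)$, the third vertex of that edge must be placed in $(0,h(y,z))$. Hence $F(x,y,z)\le Ch(y,z)$. By Lemma~\ref{lem:first}(a), every positive codegree is at least $\lambda/C$, and Proposition~\ref{prop:nonlinear-finite} applies.
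\end{proof}

\section{Applications and Examples}\label{sec:app}

\subsection{Algebraic Values}
Exact attainment turns the problem into one about polynomials in finitely many variables.

\begin{corollary}
If $H$ satisfies (i) or (ii) of Theorem~\ref{thm:finite}, then $\M_H(c)$ is algebraic over $\mathbb Q(c)$ for every $c\in[0,1]$.
\end{corollary}

\begin{proof}
Fix the pattern of an optimal kernel with finitely many parts, and vary the sizes of the parts. Then $\M_H(c)$ is the maximum of an integer polynomial on a compact semialgebraic set defined over $\mathbb Q(c)$. The claim follows from the Tarski--Seidenberg theorem.
\end{proof}

\subsection{Hypergraphs Requiring Many Parts}
We use the linear programming method of \cite{FK,DPR}. The examples requiring three parts in \cite{BP,DS} rest on the same method.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $H$ have vertices $v_{i,j}$ for $0\le i\le N$ and $j\in\mathbb Z_3$, and edges
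\[
v_{i,j}\,v_{i+1,j+1}\,v_{i+1,j+2}\qquad(0\le i<N,\ j\in\mathbb Z_3).
\]
This $3$-graph is linear, and each $v_{N,j}$ has degree two. A \emph{cover} is a map $\beta:V(H)\to[0,1]$ whose sum on each edge is at least $1$. Let $\tau$ be the least total weight of a cover.

Give weight $m_i$ to each edge with index $i$, where $m_{N-1}=1/2$ and $m_{i-1}=(1-m_i)/2$. These weights are positive. They sum to $1$ at each $v_{i,j}$ with $i\ge1$, and to less than $1$ at each $v_{0,j}$. By complementary slackness, a cover that vanishes on the $v_{0,j}$ and is tight on all edges is optimal, and if one exists then every optimal cover has this form. Solving these equations one level at a time gives the unique optimal cover
\[
\beta(v_{i,j})=\tfrac13\big(1-(-1/2)^i\big).
\]
It takes $N+1$ distinct values. By compactness, there is $\tau'>\tau$ such that every cover with at most $N$ values has weight at least $\tau'$.

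Blow up each vertex $v$ to an interval of length $\eps c^{\beta(v)}$, where $\eps>0$ is small in terms of $N$. The resulting kernel has volume at most $c$, so $\M_H(c)\ge\eps^{|V(H)|}c^{\tau}$.

Now let $U$ be a kernel with at most $N$ parts and $|U|\le c$. Write the sizes of its parts as $c^{\gamma_1},c^{\gamma_2},\dots$. Each box contained in $U$ has volume at most $c$. So every assignment of $V(H)$ to the parts that contributes to $t(H,U)$ yields a cover with values among the numbers $\min(\gamma_i,1)$. Therefore $t(H,U)\le N^{|V(H)|}c^{\tau'}$, which is less than $\M_H(c)$ for small $c$.
\end{proof}

\section{Conclusion}
The natural statement that we have not reached is the following.

\begin{question}
For every $3$-graph $H$ and every $c$, is there an optimal threshold kernel with finitely many parts?
\end{question}

By Theorem~\ref{thm:all}, it remains only to exclude arbitrarily small positive codegrees. For linear $H$, the remaining case is that $H$ has vertices of degree one, their edges are pairwise disjoint, and no vertex has degree two.

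\begin{question}
Do finitely many parts suffice for linear $k$-graphs with $k\ge4$?
\end{question}

Our argument does not extend directly. The gain in Proposition~\ref{prop:singular} would be of order $\ell^{k+1}$, while Lemma~\ref{lem:hilbert} bounds the loss only by $o(\ell^4)$.

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{BP} G. Blekherman and S. Patel, Threshold graphs maximize homomorphism densities, arXiv:2002.12117.

\bibitem{CC} Y. Chabrillac and J.-P. Crouzeix, Continuity and differentiability properties of monotone real functions of several real variables, \emph{Math. Programming Stud.} 30 (1987), 1--16.

\bibitem{DS} A. N. Day and A. Sarkar, On a conjecture of Nagy on extremal densities, arXiv:1910.13465.

\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector Measures}, American Mathematical Society, 1977.

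\bibitem{DPR} A. Dudek, J. Polcyn and A. Ruci\'nski, Subhypergraph counts in extremal and random hypergraphs and the fractional $q$-independence, \emph{J. Comb. Optim.} 19 (2010), 184--199.

\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{FK} E. Friedgut and J. Kahn, On the number of copies of one hypergraph in another, \emph{Israel J. Math.} 105 (1998), 251--256.

\bibitem{KSWZ} P. Kuang, S. Sun, Y. Wang and J. Zeng, Subhypergraph counts and proofs of two conjectures of Alon, arXiv:2606.18321.

\bibitem{Nagy} D. T. Nagy, On the number of $4$-edge paths in graphs with given edge density, \emph{Combin. Probab. Comput.} 26 (2017), 431--447.

\bibitem{Raz} A. A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{RW} C. Reiher and S. Wagner, Maximum star densities, \emph{Studia Sci. Math. Hungar.} 55 (2018), 238--259.

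\bibitem{Top} D. M. Topkis, Minimizing a submodular function on a lattice, \emph{Oper. Res.} 26 (1978), 305--321.

\bibitem{Zeng} J. Zeng, Finite-kernel extremizers in sparse extremal graph counting, arXiv:2606.23737.

\end{thebibliography}

\end{document}
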